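\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Aone}{A.1}
\newtheorem*{Atwo}{A.2}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Controllability of the thin-film equation]{Local exact controllability to trajectories for the thin-film equation with a moving contact line}
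\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 93B05, 35K65; Secondary 35R35, 76A20}
\keywords{Thin-film equation, free boundary, controllability, Carleman estimates}

\begin{abstract}
We prove that the thin-film equation
$$u_t+\dv(u\nabla\Delta u)=h\chi_\omega,$$
with zero contact angle, is locally exactly controllable to every smooth nondegenerate droplet. Both the thickness and the free boundary are steered exactly. The result holds in every dimension, in any time, and from any open set $\omega$ that the droplet meets. The proof combines Liusternik's inverse mapping theorem with a new Carleman estimate for a fourth order operator that degenerates, in all directions, on the whole boundary.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the controllability of the free boundary problem
\begin{equation}\label{tfe}
\left\{\begin{array}{ll}
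u_t+\dv(u\nabla\Delta u)=h\chi_\omega & \mbox{in } \{u>0\}\subset(0,T)\times\R^N,\\
u=|\nabla u|=0 & \mbox{on } \partial\{u(t,\cdot)>0\},\\
u(0,\cdot)=u_0 & \mbox{in } \R^N,
\end{array}\right.
\end{equation}
where $N\geq1$ and $T>0$. Here $u\geq0$ is the thickness of a liquid droplet, and the control $h$ adds or removes liquid in $\omega$. The \emph{contact line} $\partial\{u(t,\cdot)>0\}$ is unknown and is transported by the velocity $\nabla\Delta u$. The target $\bar u$ and the set $\omega$ are subject to the following assumptions.

\begin{Aone}
We have $\bar u=(\bar p_+)^2$, where $\bar p\in C^\infty([0,T]\times\R^N)$, $\bar p\leq-1$ outside a compact set, and $\nabla\bar p\neq0$ wherever $\bar p=0$. The set $\Omega:=\{\bar p(0,\cdot)>0\}$ is connected, and $\bar u_t+\dv(\bar u\nabla\Delta\bar u)=0$ in $\{\bar p>0\}$.
\end{Aone}

\begin{Atwo}
The set $\omega\subset\R^N$ is open and meets $\{\bar p(t,\cdot)>0\}$ for some $t\in(0,T)$.
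\end{Atwo}

\begin{rem}
The function $\bar p=a(t)-\sum_ib_i(t)x_i^2$, with $a,b_i>0$, satisfies A.1 if
$$a'=-\tfrac12\Gamma a,\quad b_i'=-(2\gamma_i+\tfrac12\Gamma)b_i,\quad\mbox{where }\ \gamma_i=8b_i\Big(2b_i+\sum_lb_l\Big),\quad\Gamma=\sum_i\gamma_i.$$
Equal $b_i$ give the self-similar solutions of Smyth and Hill \cite{SH}. By \cite[Theorems 1 and 2]{Seis}, small Lipschitz perturbations of the latter also satisfy A.1 at positive times.
\end{rem}

Our goal is to find $h$ such that $u(T,\cdot)=\bar u(T,\cdot)$ whenever $u_0$ is close to $\bar u(0,\cdot)$. In particular, the whole contact line has to be brought to a prescribed position by a control that acts away from it.

Problem \eqref{tfe} is the lubrication model with linear mobility in the regime of complete wetting. For $N=1$ it describes a thin layer of fluid in a Hele-Shaw cell. Uncontrolled solutions that are regular up to the contact line were constructed in \cite{GKO,Gnann} for $N=1$ and in \cite{John,Seis} in all dimensions.

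The closest result on the control side is due to Geshkovski \cite{Gesh}. By spectral methods, he proved the null controllability of the one-dimensional thin-film equation linearized at the Smyth--Hill profile. He also obtained a local result for the one-dimensional porous medium equation, after removing the singular terms of the nonlinearity. Other one-dimensional free boundary problems, with nondegenerate diffusion, are controlled in \cite{BFS,GZ}. Nondegenerate fourth order equations in fixed domains are treated in \cite{GK,LRR}, and degenerate second order equations in \cite{ACF,CMV,YGZ}, among many other works.

To our knowledge, no exact controllability result was available for the nonlinear problem \eqref{tfe}, even for $N=1$ and a self-similar target. Nor do we know of one for its linearization when $N\geq2$, or when the target is not self-similar. All these cases are covered below.

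We borrow the strategy that Demarque, L\'imaco and Viana \cite{DLV} used for a one-dimensional degenerate equation with a nonlocal term, which has its roots in \cite{FI}. A Carleman estimate adapted to the degeneracy makes the linearized operator onto between suitably weighted spaces, and Liusternik's theorem then handles a nonlinearity that contains the highest derivatives. In our case, once the free boundary has been fixed, the linearized equation takes the form
\begin{equation}\label{lin}
\cP q:=q_t+L_1L_2q=k+f\quad\mbox{in }(0,T)\times\Omega.
\end{equation}
Here $k$ is the control and, up to lower order terms, $L_iq=\dv(G\nabla(\psi q))$, where $G=G(t,y)$ is positive definite and $\psi$ is comparable to the distance to $\partial\Omega$. At the Smyth--Hill solution such a factorization was found by McCann and Seis \cite{MS}.

The main step is a Carleman estimate for the adjoint of \eqref{lin} (Proposition \ref{carleman}). The estimates of \cite{GK,LRR} require uniform ellipticity. For a coefficient vanishing to first order, the weight of \cite{ACF,DLV} is linear in $\psi$, and in our computation such a weight is not convex enough to dominate the tangential derivatives. A quadratic weight is too flat to absorb cutoffs in time. We show that a weight behaving like $\psi^{3/2}$ does both.

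We call $u$ a \emph{regular solution} of \eqref{tfe} if the equation holds a.e.\ in $\{u>0\}$, $u(0,\cdot)=u_0$, and
$$u(t,\Phi(t,y))=\Pi(t,y)^2\ \mbox{ for }y\in\Ob,\qquad u(t,\cdot)=0\ \mbox{ outside }\Phi(t,\Omega),$$
for some $\Phi$ and $\Pi$ of class $C([0,T];C^4(\Ob))\cap H^1(0,T;C^3(\Ob))$ with the following properties. Each $\Phi(t,\cdot):\Ob\to\R^N$ is a diffeomorphism onto its image, $\Pi>0$ in $\Omega$, and $\Pi=0$, $\nabla\Pi\neq0$ on $\partial\Omega$. If $h$ vanishes near the contact line, division of the equation by $\sqrt u$ shows that the normal velocity of this line is the normal component of $\nabla\Delta u$.

\begin{thm}\label{main}
Assume A.1 and A.2, and let $j>N/2+3$ be an integer. There exist $\ep,C>0$ with the following property. If
$$u_0=((p_0)_+)^2\quad\mbox{and}\quad\delta:=\|p_0-\bar p(0,\cdot)\|_{C^{2j+3}(\R^N)}\leq\ep,$$
then there are a control $h$ with $\|h\|_{L^2((0,T)\times\omega)}\leq C\delta$ and a regular solution $u$ of \eqref{tfe} such that $h$ vanishes near the contact line and
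$$u(T,x)=\bar u(T,x)\quad\mbox{for every }x\in\R^N.$$
\end{thm}

The support and the mass of $u_0$ need not be those of $\bar u(0,\cdot)$. No symmetry, convexity or analyticity is assumed.

Section 2 introduces the weighted spaces and the well-posedness theory for \eqref{lin}. Section 3 derives \eqref{lin} and proves its null controllability. Theorem \ref{main} is proved in Section 4, and the Appendix contains the proof of the basic elliptic Carleman inequality.

\section*{Further Comments}

\begin{enumerate}
\item The analogue of Theorem \ref{main} is false for the porous medium equation $u_t=\Delta u^m+h\chi_\omega$, $m>1$, when $N\geq2$, although for $m=3/2$ its linearization is governed by an operator of the type $L_i$. The obstruction is the classical conservation of harmonic moments. Let $\bar u$ be a Barenblatt solution with initial support $\overline{B_R}$, and let $\omega\subset B_r$ with $r<r'<R$. Put $u_0=\bar u(0,\cdot)+\ep\phi(\cdot-r'e_1)$, where $\phi\geq0$ is a narrow radial bump of integral one. Suppose that a compactly supported solution reaches $\bar u(T,\cdot)$ with $h\in L^1$. Testing with $(x_1+ix_2)^n$ and using the mean value property, we get $\ep(r')^n\leq\|h\|_{L^1}r^n$ for all $n$, which is absurd.

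\item Some condition like A.2 is needed on each component of the support, since a droplet that stays away from $\omega$ keeps its mass.

\item We do not treat large data, nonzero contact angles, or mobilities $u^n$ with $n\neq1$. The last two problems lead to different linearized operators.
\end{enumerate}

\section{Preliminary Results}

Set $V:=\nabla\Delta(\bar p^2)$. By A.1,
$$\bar p_t+V\cdot\nabla\bar p=-\tfrac12\bar p\,\dv V\quad\mbox{on }\{\bar p\geq0\}.$$
Thus $\partial_t+V\cdot\nabla$ is tangent to $\{\bar p=0\}$, and the flow $X(t,\cdot)$ of $V$, with $X(0,y)=y$, is a smooth diffeomorphism of $\Ob$ onto $\{\bar p(t,\cdot)\geq0\}$. By A.2, there are a ball $\omega_1\subset\subset\Omega$ and times $0<T_1<T'\leq T$ such that
\begin{equation}\label{omega}
X(t,\overline{\omega_1})\subset\omega\quad\mbox{for }t\in[T_1,T'].
\end{equation}
Once $\bar u$ is reached, it can be followed with $h=0$, so we assume that $T'=T$.

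Fix a ball $\omega_0\subset\subset\omega_1$ and $\zeta\in C_c^\infty(\omega_1)$ equal to $1$ on $\omega_0$. Since $\Omega$ is smooth, bounded and connected, a lemma of Fursikov and Imanuvilov (\cite[Lemma 1.1]{FI}, \cite[Lemma 2.68]{Coron}) provides $\psi\in C^\infty(\Ob)$ with
$$\psi>0\mbox{ in }\Omega,\qquad\psi=0\mbox{ on }\partial\Omega,\qquad\nabla\psi\neq0\mbox{ in }\Ob\setminus\omega_0.$$
On $Q:=[0,T]\times\Ob$ we have $\bar p\circ X=\kappa\psi$, with $\kappa$ smooth and positive. Compositions always refer to the space variable. We put
$$J:=\det DX,\quad B:=(DX)^{-1}(DX)^{-\top},\quad G:=\kappa B,\quad\cD v=\cD_tv:=\dv(G(t,\cdot)\nabla v).$$

We will use three classical facts, in which $l\geq0$ is an integer. All constants below are uniform in $t\in[0,T]$.
\begin{enumerate}
\item[(F1)] (Hardy inequality, see \cite{CS}.) If $v\in H^{l+1}\cap H^1_0(\Omega)$, then $\|v/\psi\|_{H^l}\leq C\|v\|_{H^{l+1}}$. Conversely, $v\in H^1$ and $v/\psi\in L^2$ imply $v\in H^1_0$.
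\item[(F2)] $\cD:H^{l+2}\cap H^1_0(\Omega)\to H^l(\Omega)$ is an isomorphism.
\item[(F3)] (Stein--Weiss, \cite[Theorem 5.4.1]{BL}.) Let $n$ be a positive weight. A linear operator of norm at most $M$ both in $L^2(dy)$ and in $L^2(n^2dy)$ has norm at most $M$ in $L^2(n\,dy)$.
\end{enumerate}

\begin{lem}\label{hess}
Every $w\in H^2\cap H^1_0(\Omega)$ satisfies $\int_\Omega\psi|\nabla^2w|^2\leq C\int_\Omega\psi|\cD w|^2$.
\end{lem}

\begin{proof}
An integration by parts gives $\|w\|_{H^1}^2\leq C\|\psi\cD w\|_{L^2}\|w/\psi\|_{L^2}$, so $\|w\|_{H^1}\leq C\|\psi\cD w\|_{L^2}$ by (F1). Applying (F2) to $\psi w$, we deduce that $\|\psi\nabla^2w\|_{L^2}\leq C\|\psi\cD w\|_{L^2}$. Hence $\nabla^2\cD^{-1}$ is bounded in $L^2(\psi^2dy)$. It is bounded in $L^2(dy)$ by (F2), and (F3) applies.
\end{proof}

For an integer $j\geq0$, let $Y^j$ be the Hilbert space of functions on $\Omega$ such that
$$\|q\|_{Y^j}^2:=\sum_{i=0}^{j+1}\|\psi^iq\|^2_{H^{j+i}(\Omega)}<\infty.$$
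Thus $H^{2j+1}(\Omega)\subset Y^j\subset H^j(\Omega)\cap H^{2j+1}_{\rm loc}(\Omega)$, and smooth functions are multipliers of $Y^j$. Derivatives of order $l$ of $\psi^i$ are $O(\psi^{(i-l)_+})$. So Leibniz's rule and induction on $|\alpha|$ show that this norm is equivalent to $\sum_{|\alpha|\leq2j+1}\|\psi^{(|\alpha|-j)_+}\partial^\alpha q\|_{L^2}$, and then that
\begin{equation}\label{leib}
\|\psi^i\partial^\alpha q\|_{H^{j+i-|\alpha|}}\leq C\|q\|_{Y^j}\quad\mbox{if }(|\alpha|-j)_+\leq i\leq j+1.
\end{equation}

\begin{lem}\label{spaces}
{\rm(a)} The operators $\nabla$ and $\psi\nabla^2$ are bounded from $Y^{j+1}$ to $Y^j$, while the identity and $\psi\nabla$ are compact between these spaces.

{\rm(b)} If $j>N/2$, then $\|fg\|_{Y^j}\leq C\|f\|_{Y^j}\|g\|_{Y^j}$.
\end{lem}

\begin{proof}
Let $q\in Y^{j+1}$ and $0\leq i\leq j+1$. By \eqref{leib}, $\psi^i\nabla q$ and $\psi^{i+1}\nabla^2q$ are bounded in $H^{j+i}$, and $\psi^iq$ and $\psi^{i+1}\nabla q$ are bounded in $H^{j+i+1}$. With Rellich's theorem, this gives (a).

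For (b) we must bound $\psi^i\partial^\alpha f\,\partial^\beta g$ in $L^2$, where $|\alpha+\beta|\leq2j+1$ and $i=(|\alpha+\beta|-j)_+$. We can write $i=i_1+i_2$ with $i_1\geq(|\alpha|-j)_+$ and $i_2\geq(|\beta|-j)_+$. By \eqref{leib}, $\psi^{i_1}\partial^\alpha f$ and $\psi^{i_2}\partial^\beta g$ belong to Sobolev spaces of nonnegative orders whose sum is $2j+i-|\alpha+\beta|\geq j>N/2$. The product of two such functions is in $L^2$, by the Sobolev and H\"older inequalities.
\end{proof}

\begin{lem}\label{spectral}
Fix $t_0\in[0,T]$, let $\Lambda q:=-\cD_{t_0}(\psi q)$, and endow $Y^0$ with the inner product $\langle q,q'\rangle:=\int_\Omega G(t_0)\nabla(\psi q)\cdot\nabla(\psi q')$. Then $\Lambda$, with domain $Y^1$, is positive and self-adjoint in $Y^0$, and $\Lambda:Y^{j+1}\to Y^j$ is an isomorphism for every $j\geq0$. In particular $D(\Lambda^j)=Y^j$. Moreover, $\langle\Lambda^{-1}q,q\rangle=\int_\Omega\psi q^2$.
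\end{lem}

\begin{proof}
By (F1), $q\mapsto\psi q$ identifies $Y^0$ with $H^1_0$. Hence the inner product defines an equivalent norm, and $\Lambda$ is injective. It is bounded from $Y^{j+1}$ to $Y^j$ by Lemma \ref{spaces}.

Given $f\in Y^j$, let $v\in H^{j+2}\cap H^1_0$ solve $-\cD v=f$. For $1\leq i\leq j+1$,
$$\cD(\psi^iv)=-\psi^if+2iG\nabla\psi\cdot\nabla(\psi^{i-1}v)+i(\cD\psi)\psi^{i-1}v-i(i-1)(G\nabla\psi\cdot\nabla\psi)\psi^{i-2}v.$$
By induction on $i$ and (F2), the right-hand side is in $H^{j+i}$ and $\psi^iv\in H^{j+2+i}$. Since $v/\psi\in H^{j+1}$ by (F1), we conclude that $v/\psi\in Y^{j+1}$. So $\Lambda$ is onto, with bounded inverse.

Finally, Green's formula gives $\langle\Lambda q,q'\rangle=\int_\Omega\psi\,\Lambda q\,\Lambda q'$ for $q,q'\in Y^1$. Thus $\Lambda^{-1}$ is bounded, symmetric and positive in $Y^0$, and the remaining assertions follow.
\end{proof}

We call an operator \emph{admissible} if it has the form
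$$Lq=\cD_t(\psi q)+\psi\,b\cdot\nabla q+cq,\qquad b,c\mbox{ real and smooth on }Q.$$
Its adjoint for the pairing $\int_\Omega\psi qz$, namely $L^*z=\cD_t(\psi z)-\psi^{-1}\dv(\psi^2bz)$, is admissible too. We have $\int_\Omega\psi zLq=\int_\Omega\psi qL^*z$ for $q,z\in Y^1$. For a compact interval $I\subset[0,T]$, set
$$W_j(I):=L^2(I;Y^{j+2})\cap H^1(I;Y^j)\cap C(I;Y^{j+1}),$$
with the sum of the three norms.

\begin{prop}\label{wp}
Let $L_1,L_2$ be admissible, $j\geq0$ and $I=[t_1,t_2]$. For $f\in L^2(I;Y^j)$ and $q_1\in Y^{j+1}$, there is a unique $q\in W_j(I)$ with $q_t+L_1L_2q=f$ and $q(t_1)=q_1$. It satisfies
$$\|q\|_{W_j(I)}\leq C\big(\|q_1\|_{Y^{j+1}}+\|f\|_{L^2(I;Y^j)}\big),$$
with $C$ independent of $I$. If $f=0$ and $q_1\in C^\infty(\Ob)$, then $q\in C^\infty(I\times\Ob)$. The same holds for the backward problem for $-z_t+L_2^*L_1^*z$.
\end{prop}

\begin{proof}
Take $t_0=t_1$ in Lemma \ref{spectral}. For the equation $q_t+\Lambda^2q=f$, existence, uniqueness and the estimate follow from the spectral theorem and the identity
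$$\|\Lambda^jq_t\|^2+\|\Lambda^{j+2}q\|^2+\tfrac{d}{dt}\|\Lambda^{j+1}q\|^2=\|\Lambda^jf\|^2,$$
where $\|\cdot\|^2=\langle\cdot,\cdot\rangle$. By Lemma \ref{spaces}(a), $(L_1L_2)(t_0)-\Lambda^2$ is compact from $Y^{j+2}$ to $Y^j$, and it depends continuously on $t_0$ in the operator norm. Ehrling's lemma then yields, for every $\eta>0$,
$$\|(L_1L_2-\Lambda^2)q\|_{L^2(I;Y^j)}\leq\big(C|I|+\eta+C_\eta|I|^{1/2}\big)\|q\|_{W_j(I)}.$$
Hence a Neumann series settles the case where $|I|$ is less than a fixed positive number, and finitely many steps cover any $I$. If $f=0$ and $q_1$ is smooth, then $q\in C(I;H^l(\Omega))$ for all $l$ by uniqueness, and the equation gives the regularity in time. The backward problem is reduced to the forward one by reversing time.
\end{proof}

\section{The linearized problem associated to \eqref{tfe}}

We fix the free boundary by a variant, adapted to $\bar u$, of the transformation used in \cite{Seis}. On $Q$, let
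$$\bn:=(\nabla\bar p)\circ X,\qquad\xi:=\frac1{2J\kappa(\kappa\psi+|\bn|^2)}.$$
By A.1, $\xi$ is smooth and positive. To a function $q$ on $Q$ with $q$ and $\nabla q$ uniformly small, we associate
\begin{equation}\label{change}
\Phi_q:=X-\xi q\,\bn,\qquad\Pi_q:=\kappa\psi(1+\xi q),\qquad u\circ\Phi_q:=\Pi_q^2.
\end{equation}
Each $\Phi_q(t,\cdot)$ is $C^1$-close to $X(t,\cdot)$, so it is a diffeomorphism of $\Ob$ onto its image. Write $U=\Pi_q^2$, $\nabla_q=(D\Phi_q)^{-\top}\nabla$ and $\Delta_q=\nabla_q\cdot\nabla_q$. By the chain rule,
\begin{equation}\label{defF}
\frac J\psi\big[u_t+\dv(u\nabla\Delta u)\big]\circ\Phi_q=\frac J\psi\big[U_t-\partial_t\Phi_q\cdot\nabla_qU+\nabla_q\cdot(U\nabla_q\Delta_qU)\big]=:\cF(q).
\end{equation}
Since $q=0$ corresponds to $\bar u$, we have $\cF(0)=0$.

\begin{lem}\label{linearization}
The linearization of $\cF$ at $0$ is $\cP=\partial_t+L_1L_2$, with $L_1$ and $L_2$ admissible.
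\end{lem}

\begin{proof}
Let $q$ be smooth, let $u^\ep$ correspond to $\ep q$, and set $v=\partial_\ep u^\ep|_{\ep=0}$ in $\{\bar p>0\}$. Differentiating \eqref{change}, we find
$$v\circ X=2\kappa\psi(\kappa\psi+|\bn|^2)\xi q=\psi q/J.$$
As $\bar u$ solves the equation, \eqref{defF} gives
$$\partial_\ep\cF(\ep q)|_{\ep=0}=\frac J\psi\big[v_t+\dv(vV)+\dv(\bar u\nabla\Delta v)\big]\circ X.$$
We have $J[v_t+\dv(vV)]\circ X=\partial_t(J\,v\circ X)=\psi q_t$. We also have $J[\dv(a\nabla g)]\circ X=\dv(J(a\circ X)B\nabla(g\circ X))$ for all smooth $a$ and $g$. So the linearization is $q_t+L_1L_2q$, where
$$L_2q=\kappa\dv\Big(JB\nabla\frac{\psi q}J\Big),\qquad L_1g=\frac1\psi\dv\Big(J\kappa^2\psi^2B\nabla\frac g{J\kappa}\Big).$$
The difference $L_2q-\cD(\psi q)$ is a first order operator with smooth coefficients applied to $\psi q$. Moreover,
$$L_1g=\cD(\psi g)-(\cD\psi)g-\psi^{-1}\dv\big(\psi^2g\,G\nabla\log(J\kappa)\big).$$
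Hence both operators are admissible.
\end{proof}

The adjoint of $\cP$ is $\cP^*z=-z_t+L_2^*L_1^*z$. For $\lambda>0$ and $s\geq1$, we define the weight
\begin{equation}\label{weight}
\varphi(y):=\int_0^{\psi(y)}r^{1/2}e^{\lambda r}\,dr
\end{equation}
and the Hilbert norms
$$|v|_s^2:=\int_\Omega e^{2s\varphi}\frac{|v|^2}\psi,\qquad[v]_s^2:=s^{4/3}|v|_s^2+s|\psi\nabla v|_s^2+s^{-1}|\psi\nabla^2v|_s^2.$$

\subsection{Carleman inequalities}

We start from an elliptic inequality that is uniform with respect to a complex parameter. It is proved in Appendix \ref{app}, and it fixes $\lambda$ for the rest of the paper.

\begin{prop}\label{elliptic}
There exist $\lambda,s_0,C>0$ such that
$$[v]_s^2\leq C|(\psi\cD_{t_0}-\mu)v|_s^2+e^{Cs}\|v\|^2_{H^1(\omega_0)}$$
for all $s\geq s_0$, all $t_0\in[0,T]$, all $\mu\in\mathbb C$ with $|\re\mu|\leq|\im\mu|$, and all $v\in C^\infty(\Ob;\mathbb C)$ vanishing on $\partial\Omega$.
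\end{prop}

To pass to $\cP^*$, we freeze the coefficients on time intervals of length about $1/s$ and split the frozen operator into two second order factors. A splitting of this kind is used for the bi-Laplacian in \cite{LRR}.

\begin{prop}[Carleman Estimate]\label{carleman}
There exist $s_0,C>0$ such that, for all $s\geq s_0$ and all $z\in C^\infty(Q)$ vanishing near $t=0$ and $t=T$,
$$s^{8/3}\iint_Q\psi e^{2s\varphi}z^2\leq C\iint_Q\psi e^{2s\varphi}|\cP^*z|^2+e^{Cs}\int_0^T\big(\|z\|^2_{H^3(\omega_0)}+\|z_t\|^2_{H^1(\omega_0)}\big).$$
\end{prop}

\begin{proof}
Denote the last integral by $\mathcal O(z)$. Suppose first that $z$ is supported in $I\times\Ob$, where $I\subset[0,T]$ is an interval with $|I|\leq2/s$, and fix $t_0\in I$. Put
$$A_0=\psi\cD_{t_0},\qquad A_i=\psi L_i^*\psi^{-1}\ \ (i=1,2),\qquad v=\psi z,\qquad g=A_1v,\qquad f=\psi\cP^*z.$$
The functions $v$ and $g$ are smooth and vanish on $\partial\Omega$. They solve
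$$A_0v=g+r_1,\qquad-v_t+A_0g=f+r_2,$$
with $r_1=(A_0-A_1)v$ and $r_2=(A_0-A_2)g$. Since $L_i^*$ is admissible,
\begin{equation}\label{frozen}
A_0-A_i=\psi\,a:\nabla^2+\psi\,b_i\cdot\nabla+c_i,\qquad a=G(t_0)-G(t).
\end{equation}
These coefficients and their time derivatives are bounded, and $|a|\leq C/s$ on $I$.

We take the Fourier transform in time, with dual variable $\tau$, and choose $\mu$ with $\mu^2=i\tau$. Then $|\re\mu|=|\im\mu|$ and
$$(A_0\mp\mu)(\hat g\pm\mu\hat v)=\hat f+\hat r_2\pm\mu\hat r_1.$$
Proposition \ref{elliptic}, applied with both signs, bounds $[\hat g]_s^2+|\tau|[\hat v]_s^2$ by the parallelogram law. We also apply it with parameter $0$ to $A_0\hat v=\hat g+\hat r_1$, multiply by $s^{4/3}$, and use $s^{4/3}|\hat g|_s^2\leq[\hat g]_s^2$. With $n(\tau):=s^{4/3}+|\tau|$, the outcome is
\begin{equation}\label{fourier}
\int_\R\big([\hat g]_s^2+n[\hat v]_s^2\big)d\tau\leq C\int_\R\big(|\hat f|_s^2+|\hat r_2|_s^2+n|\hat r_1|_s^2\big)d\tau+e^{Cs}\mathcal O(z).
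\end{equation}

By \eqref{frozen} and Plancherel's theorem, $\int|\hat r_2|_s^2\leq Cs^{-1}\int[\hat g]_s^2$. To treat $r_1$, observe that every bounded Lipschitz function $\alpha$ on $\R$ satisfies
$$\int_\R n|\widehat{\alpha\phi}|^2\leq C\big(\|\alpha\|_\infty+s^{-4/3}\|\alpha'\|_\infty\big)^2\int_\R n|\hat\phi|^2,\qquad\phi\in C_c^\infty(\R).$$
Indeed, this is clear with $1$ or $n^2$ in place of $n$, and (F3) applies. We use it, for each fixed $y$, on the coefficients in \eqref{frozen}, extended continuously by constants outside $I$. We obtain
$$\int_\R n|\hat r_1|_s^2\leq C\int_\R n\big(s^{-2}|\psi\nabla^2\hat v|_s^2+|\psi\nabla\hat v|_s^2+|\hat v|_s^2\big)\leq Cs^{-1}\int_\R n[\hat v]_s^2.$$
Both remainders are therefore absorbed in \eqref{fourier} when $s$ is large. Since $n[\hat v]_s^2\geq s^{8/3}|\hat v|_s^2$, the proposition holds for such $z$.

In the general case, take $\phi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\phi(\cdot-l)^2=1$. We apply the previous case to each $\phi(st-l)z$ and add. The derivatives of the cutoffs only change the constant in $e^{Cs}\mathcal O(z)$ and produce a term $Cs^2\iint_Q\psi e^{2s\varphi}z^2$. This term is absorbed because $8/3>2$.
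\end{proof}

\subsection{A null controllability result for the linear system}

The nonlinear problem requires regular controls, so we observe in a negative Sobolev norm.

\begin{lem}\label{observability}
For each $r\geq0$ there is $C>0$ such that, if $I=[t_1,t_2]\subset[0,T]$ and $z\in C^\infty(I\times\Ob)$ solves $\cP^*z=0$, then
$$\|z(t_1)\|^2_{Y^2}\leq e^{C/|I|^3}\int_I\|\zeta z\|^2_{H^{-r}(\R^N)}.$$
\end{lem}

\begin{proof}
Write $\ell=|I|$, $M(t)=\|z(t)\|^2_{Y^2}$ and $S(I)=\int_I\|\zeta z\|^2_{H^{-r}}$, and let $I'$ be the middle third of $I$. Proposition \ref{wp} with $j=1$ gives
\begin{equation}\label{energy}
\ell M(t_1)\leq C\int_{I'}M(t)\,dt,\qquad\int_I\|z\|_{Y^3}^2\leq CM(t_2).
\end{equation}

Choose smooth functions $\phi,\eta:I\to[0,1]$, with derivatives bounded by $C/\ell$, as follows: $\phi$ vanishes near $t_1$ and $t_2$, $\phi=1$ and $\eta=0$ on $I'$, and $\eta=1$ on the support of $\phi'$. Then $\theta:=\phi\exp(-s(1+\max\varphi)\eta)$ equals $1$ on $I'$, and
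$$e^{s\varphi}|\theta'|\leq C\ell^{-1}\big(s\theta e^{s\varphi}+e^{-s}\big).$$
We apply Proposition \ref{carleman} to $\theta z$, noting that $\cP^*(\theta z)=-\theta'z$ and $\|z_t\|_{H^1(\omega_0)}\leq C\|\zeta z\|_{H^5}$. If $s\geq C_1\ell^{-3}$ with $C_1$ large, the term with the factor $s^2\ell^{-2}$ is absorbed, and we get
$$\int_{I'}\int_\Omega\psi z^2\leq Ce^{-2s}M(t_2)+e^{Cs}\int_I\|\zeta z\|^2_{H^5}.$$
For every $\ep>0$ we have $\|\zeta z\|_{H^5}^2\leq\ep\|\zeta z\|_{H^6}^2+\ep^{-r-5}\|\zeta z\|^2_{H^{-r}}$, and $\|\zeta z\|_{H^6}\leq C\|z\|_{Y^3}$. Taking $\ep=e^{-(C+2)s}$ and using \eqref{energy}, we find, with a new $C$,
$$\int_{I'}\int_\Omega\psi z^2\leq Ce^{-2s}M(t_2)+e^{Cs}S(I).$$
Next, Lemma \ref{spectral} and the inequality $x^4\leq\ep^2x^6+\ep^{-5}x^{-1}$, valid for $x,\ep>0$, give
$$M(t)\leq C\ep^2\|z(t)\|^2_{Y^3}+C\ep^{-5}\int_\Omega\psi z(t)^2.$$
With $\ep=e^{-2s/7}$ and \eqref{energy}, we obtain $\ell M(t_1)\leq Ce^{-4s/7}M(t_2)+e^{Cs}S(I)$. Since $\ell^{-1}\leq s^{1/3}$, after enlarging $C_1$ we conclude that
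\begin{equation}\label{step}
M(t_1)\leq e^{-s/2}M(t_2)+e^{C_2s}S(I)\quad\mbox{for all }s\geq C_1\ell^{-3},
\end{equation}
where $C_1$ and $C_2$ do not depend on $I$.

We finish with the telescoping argument of Miller \cite{Miller}. Let $\vartheta^{-3}=1+1/(2C_2)$, $\tau_n=t_2-\ell\vartheta^n$ and $\sigma_n=C_1(\tau_{n+1}-\tau_n)^{-3}$. Then $(C_2+\frac12)\sigma_n=C_2\sigma_{n+1}$. Hence \eqref{step} on $[\tau_n,\tau_{n+1}]$, with $s=\sigma_n$, reads
$$e^{-C_2\sigma_n}M(\tau_n)-e^{-C_2\sigma_{n+1}}M(\tau_{n+1})\leq S([\tau_n,\tau_{n+1}]).$$
Since $M$ is bounded and $\sigma_0=C\ell^{-3}$, summing over $n\geq0$ proves the lemma.
\end{proof}

\begin{lem}\label{control}
Let $j\geq0$, $I=[t_1,t_2]\subset[0,T]$ and $q_1\in Y^{j+1}$. There is a control $k$, supported in $I\times\overline{\omega_1}$, such that the solution of $\cP q=k$, $q(t_1)=q_1$, satisfies $q(t_2)=0$ and
$$\|q\|_{W_j(I)}+\|k\|_{L^2(I;Y^j)}\leq e^{C/|I|^3}\|q_1\|_{Y^{j+1}}.$$
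\end{lem}

\begin{proof}
Take $r=2j+1$, and let $z$ range over the smooth solutions of $\cP^*z=0$ on $I$. By Lemma \ref{observability}, $\zeta z\mapsto-\int_\Omega\psi q_1z(t_1)$ is a well defined linear form on a subspace of $L^2(I;H^{-r}(\R^N))$, with norm at most $e^{C/|I|^3}\|q_1\|_{Y^{j+1}}$. By the Hahn--Banach theorem it is represented by some $\tilde k\in L^2(I;H^r(\R^N))$ with the same bound. Set $k=\zeta\tilde k/\psi$. Proposition \ref{wp} gives the stated estimate, and
$$\int_\Omega\psi q(t_2)z(t_2)=\int_\Omega\psi q_1z(t_1)+\int_I\int_\Omega\psi kz=0.$$
Since $z(t_2)\in C^\infty(\Ob)$ is arbitrary, $q(t_2)=0$.
\end{proof}

We now add a source term by the method of Liu, Takahashi and Tucsnak \cite{LTT}. Recall $T_1$ from \eqref{omega}, and set
$$T_0:=0,\qquad T_n:=T-(T-T_1)(2/3)^{(n-1)/3}\ \ (n\geq1),\qquad I_n:=[T_n,T_{n+1}].$$
There is $K>0$ such that the constant of Lemma \ref{control} on $I_n$ is at most $e^{K(3/2)^n}$. The weights
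$$\rho_n:=e^{3K(3/2)^n}\qquad\mbox{satisfy}\qquad e^{K(3/2)^n}\rho_{n-1}^{-2}=\rho_n^{-1}.$$

\begin{prop}\label{source}
Let $q_0\in Y^{j+1}$ and $f\in L^2(0,T;Y^j)$ be such that
$$\|(f,q_0)\|_F:=\sup_{n\geq0}\rho_n^2\|f\|_{L^2(I_n;Y^j)}+\|q_0\|_{Y^{j+1}}<\infty.$$
Then there is a control $k$, supported in $[T_1,T]\times\overline{\omega_1}$, such that the solution of \eqref{lin} with $q(0)=q_0$ satisfies
$$\sup_{n\geq0}\rho_n\big(\|q\|_{W_j(I_n)}+\|k\|_{L^2(I_n;Y^j)}\big)\leq C\|(f,q_0)\|_F.$$
In particular, $q(T)=0$.
\end{prop}

\begin{proof}
We may assume that $\|(f,q_0)\|_F=1$. On $I_n$, let $v_n$ solve $\cP v_n=f$, with $v_0(0)=q_0$ and $v_n(T_n)=0$ for $n\geq1$. By Proposition \ref{wp}, $\|v_n\|_{W_j(I_n)}\leq C\rho_n^{-2}$. For $n\geq1$, let $(w_n,k_n)$ be the state and the control given by Lemma \ref{control} on $I_n$ for the datum $v_{n-1}(T_n)$. Their norms are at most $Ce^{K(3/2)^n}\rho_{n-1}^{-2}=C\rho_n^{-1}$. Put $w_0=k_0=0$, and define $q=v_n+w_n$ and $k=k_n$ on $I_n$. The function $q$ is continuous at each $T_n$, tends to $0$ in $Y^{j+1}$ as $t\to T$, and $\sum\rho_n^{-1}<\infty$. So $q\in W_j([0,T])$, and $(q,k)$ has the required properties.
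\end{proof}

\section{Main Result}

We now write the control problem as an equation $H(q,k)=(0,q_0)$, for a mapping $H$ between two Banach spaces suggested by Proposition \ref{source}.

\subsection{Functional Spaces}

Let $F$ be the space of pairs $(f,q_0)$ with $\|(f,q_0)\|_F<\infty$. Let $E$ be the space of pairs $(q,k)\in W_j([0,T])\times L^2(0,T;Y^j)$ such that $k$ is supported in $[T_1,T]\times\overline{\omega_1}$ and
$$\|(q,k)\|_E:=\sup_{n\geq0}\rho_n\big(\|q\|_{W_j(I_n)}+\|k\|_{L^2(I_n;Y^j)}\big)+\sup_{n\geq0}\rho_n^2\|\cP q-k\|_{L^2(I_n;Y^j)}<\infty.$$
Both are Banach spaces. Every $(q,k)\in E$ satisfies
\begin{equation}\label{embed}
q(T)=0,\qquad\|q\|_{W_j([0,T])}+\|k\|_{L^2(0,T;Y^j)}\leq C\|(q,k)\|_E.
\end{equation}

The next result shows that the full nonlinearity $\cN(q):=\cF(q)-\cP q$ loses neither derivatives nor powers of $\psi$.

\begin{prop}\label{nonlinear}
Let $j>N/2$. There exist $\ep_0,C>0$ such that, for every compact interval $I\subset[0,T]$ and all $q,\tilde q$ of norm at most $\ep_0$ in $W_j(I)$,
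$$\|\cN(q)-\cN(\tilde q)\|_{L^2(I;Y^j)}\leq C\big(\|q\|_{W_j(I)}+\|\tilde q\|_{W_j(I)}\big)\|q-\tilde q\|_{W_j(I)}.$$
\end{prop}

\begin{proof}
Consider the arrays
$$\ba=(q,\ \nabla q,\ \psi\nabla^2q),\qquad\bb=(q_t,\ \nabla^2q,\ \psi\nabla^3q,\ \psi^2\nabla^4q).$$
By \eqref{leib},
\begin{equation}\label{jets}
\|\ba\|_{L^\infty(I;Y^j)}+\|\bb\|_{L^2(I;Y^j)}\leq C\|q\|_{W_j(I)}.
\end{equation}

Let $\mathcal A$ be the set of polynomials in $q$, $\nabla q$ and $1/\det D\Phi_q$ with coefficients in $C^\infty(Q)$. The coefficients of $\nabla_q$ are in $\mathcal A$, and a space derivative of an element of $\mathcal A$ is an $\mathcal A$-linear combination of $1$ and $\nabla^2q$. In the notation of \eqref{defF}, $U/\psi^2$ and the components of $\nabla_qU/\psi$ belong to $\mathcal A$. Differentiating successively, we see that each expression on the left below is an $\mathcal A$-linear combination of the components of the tensors on its right:
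$$\begin{array}{ll}
\psi^{-1}(U_t-\partial_t\Phi_q\cdot\nabla_qU):&1,\ q_t;\\[2pt]
\Delta_qU:&1,\ \psi\nabla^2q;\\[2pt]
\nabla_q\Delta_qU:&1,\ \nabla^2q,\ \psi(\nabla^2q)^2,\ \psi\nabla^3q;\\[2pt]
\psi\Delta_q^2U:&\mbox{the previous four},\ \psi^2(\nabla^2q)^3,\ \psi^2\nabla^2q\,\nabla^3q,\ \psi^2\nabla^4q.
\end{array}$$
Apart from $1$, each of these is a component of $\bb$ times a monomial in $\ba$. Furthermore,
$$\psi^{-1}\nabla_q\cdot(U\nabla_q\Delta_qU)=(U/\psi^2)\,\psi\Delta_q^2U+(\nabla_qU/\psi)\cdot\nabla_q\Delta_qU.$$
Therefore
$$\cF(q)=R_0(\ba)+R_1(\ba)\cdot\bb,$$
where $R_0$ and $R_1$ are polynomials in $\ba$ and $1/\det D\Phi_q$ with smooth coefficients, and $R_0(0)=0$.

The determinant is itself a polynomial in $\ba$, equal to $J>0$ at $\ba=0$. By Lemma \ref{spaces}(b), it can be inverted by a Neumann series in the algebra $Y^j$. So, on a small ball for the $Y^j$ norm, $R_0$ and $R_1$ are smooth $Y^j$-valued maps of $\ba$, with first and second derivatives bounded uniformly in $t$. By Lemma \ref{linearization},
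$$\cN(q)=\big[R_0(\ba)-R_0'(0)\ba\big]+\big[R_1(\ba)-R_1(0)\big]\cdot\bb.$$
Consequently, for a.e.\ $t$ and with all norms taken in $Y^j$,
$$\|\cN(q)-\cN(\tilde q)\|\leq C(\|\ba\|+\|\tilde\ba\|)(\|\ba-\tilde\ba\|+\|\bb-\tilde\bb\|)+C\|\bb\|\,\|\ba-\tilde\ba\|.$$
It remains to take the $L^2(I)$ norm and to use \eqref{jets}.
\end{proof}

\subsection{Local Exact Controllability for the nonlinear system}

From now on, $j$ is as in Theorem \ref{main}. Near the origin of $E$, define
$$H(q,k):=\big(\cF(q)-k,\ q(0)\big).$$
We use Liusternik's theorem in the following form, due to Graves \cite{Graves}.

\begin{thm}[Liusternik]\label{liusternik}
Let $E$ and $F$ be Banach spaces, and let $H$ map a neighborhood of $0\in E$ into $F$, with $H(0)=0$. Suppose that there is a surjective $H_0\in\mathcal L(E,F)$ such that the Lipschitz constant of $H-H_0$ on the ball $B_r(0)$ tends to $0$ with $r$. Then there exist $\ep,C>0$ such that every $\eta\in F$ with $\|\eta\|_F\leq\ep$ equals $H(x)$ for some $x$ with $\|x\|_E\leq C\|\eta\|_F$.
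\end{thm}

\begin{lem}\label{hyp}
The mapping $H$ satisfies the hypotheses of Theorem \ref{liusternik}.
\end{lem}

\begin{proof}
The operator $H_0(q,k):=(\cP q-k,q(0))$ is bounded by the definition of $E$, and it is onto by Proposition \ref{source}. We have $(H-H_0)(q,k)=(\cN(q),0)$ and $\cN(0)=0$. Apply Proposition \ref{nonlinear} on $I_n$, multiply by $\rho_n^2$ and take the supremum over $n$. For small $x,\tilde x\in E$, this gives
$$\|(H-H_0)(x)-(H-H_0)(\tilde x)\|_F\leq C(\|x\|_E+\|\tilde x\|_E)\|x-\tilde x\|_E.$$
The choice $\tilde x=0$ shows in particular that $H$ takes its values in $F$.
\end{proof}

\begin{lem}\label{data}
Let $u_0$ and $\delta$ be as in Theorem \ref{main}, with $\delta$ small. There is $q_0$ with $\|q_0\|_{Y^{j+1}}\leq C\delta$ such that, at $t=0$, we have $\{u_0>0\}=\Phi_{q_0}(\Omega)$ and $u_0\circ\Phi_{q_0}=\Pi_{q_0}^2$.
\end{lem}

\begin{proof}
Write $\bar p_0=\bar p(0,\cdot)$. By A.1, there is $\eta\in(0,1)$ such that $|\nabla\bar p_0|^2+\bar p_0>0$ on the compact set $\Sigma=\{\bar p_0\geq-\eta\}$. For $y\in\Sigma$, consider the equation
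\begin{equation}\label{implicit}
p_0(y-r\nabla\bar p_0(y))-(1+r)\bar p_0(y)=0.
\end{equation}
When $p_0=\bar p_0$, the left-hand side vanishes identically at $r=0$, and its $r$-derivative there is $-(|\nabla\bar p_0|^2+\bar p_0)<0$. The implicit function theorem and differentiation of \eqref{implicit} thus give a solution $r=r(y)$ with $\|r\|_{C^{2j+3}(\Sigma)}\leq C\delta$.

The map $y\mapsto y-r\nabla\bar p_0$ is $C^1$-close to the identity on $\Sigma$. Hence its range contains $\{\bar p_0\geq-\eta/2\}$, which contains $\{p_0>0\}$. By \eqref{implicit}, $p_0$ is positive at the image of $y$ if and only if $y\in\Omega$. So $q_0=r/\xi(0,\cdot)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q_0$ be given by Lemma \ref{data}. If $\delta$ is small, Lemma \ref{hyp} and Theorem \ref{liusternik} provide $(q,k)\in E$ with
$$\cF(q)=k,\qquad q(0)=q_0,\qquad\|(q,k)\|_E\leq C\delta.$$
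Since $Y^l\subset H^l(\Omega)$ and $j>N/2+3$, \eqref{embed} shows that $q$ is of size $O(\delta)$ in $C([0,T];C^4(\Ob))\cap H^1(0,T;C^3(\Ob))$. Define $u$ by \eqref{change} and $h$ by $h\circ\Phi_q=\psi k/J$, and extend both by zero.

The function $h(t,\cdot)$ vanishes for $t<T_1$. For $t\geq T_1$ it is supported in $\Phi_q(t,\overline{\omega_1})$. This set stays away from the contact line, and it lies in $\omega$ by \eqref{omega} if $\delta$ is small. Moreover $\|h\|_{L^2}\leq C\delta$. By \eqref{defF} and Lemma \ref{data}, $u$ is a regular solution of \eqref{tfe}. Finally, $q(T)=0$ means that $u(T,\cdot)=\bar u(T,\cdot)$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{elliptic}}\label{app}

The time $t_0$ is fixed, and integrals are over $\Omega$ unless otherwise indicated. Until $\lambda$ is chosen, $C$ and $O(\cdot)$ are independent of $\lambda$, while $C_\lambda$ and $O_\lambda(\cdot)$ may depend on it. No constant depends on $s$, $\mu$ or $t_0$. We set
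$$Zw:=G\nabla\psi\cdot\nabla w,\qquad\nu:=Z\psi,\qquad|\nabla w|_G^2:=G\nabla w\cdot\nabla\bar w,$$
$$\sigma:=s\psi^{1/2}e^{\lambda\psi},\qquad\gamma:=\tfrac12+\lambda\psi,\qquad\beta:=\dv(\sigma G\nabla\psi),\qquad\varrho:=\sigma+\psi^{-1}.$$
The function $\nu$ is bounded below by a positive constant outside $\omega_0$. We have
$$s\nabla\varphi=\sigma\nabla\psi,\qquad\psi\nabla\sigma=\gamma\sigma\nabla\psi,\qquad\psi\beta=(\gamma\nu+\psi\cD\psi)\sigma.$$
For every $\phi\in C^\infty(\Ob)$ independent of $s$,
\begin{equation}\label{Dsigma}
\nabla(\phi\sigma)=\frac{\phi\sigma}{2\psi}\nabla\psi+O_\lambda(\sigma),\qquad\cD(\phi\sigma)=-\frac{\phi\nu\sigma}{4\psi^2}+O_\lambda\Big(\frac\sigma\psi\Big).
\end{equation}

Let $w:=e^{s\varphi}v$ and $f:=e^{s\varphi}(\psi\cD-\mu)v$. Then
$$M^+w+M^-w-\mu w=f,$$
where
$$M^+w:=\psi(\cD w+\nu\sigma^2w),\qquad M^-w:=-\psi(2\sigma Zw+\beta w).$$
For fixed $s$ and $\lambda$, the functions $w/\psi$, $\nabla w$ and $\nabla^2w$ are bounded. So all the integrals below converge, and no boundary term appears in the integrations by parts.

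Let $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and the norm of $L^2(\Omega,\psi^{-1}dy)$. The number $(M^+w,w)$ is real and $(M^-w,w)$ is purely imaginary. Hence
\begin{equation}\label{square}
\|f\|^2=\|(M^+-\re\mu)w\|^2+\|(M^--i\im\mu)w\|^2+2\re(M^+w,M^-w).
\end{equation}
We will estimate
$$\cE:=\int\sigma\big(|\nabla w|^2+\varrho^2|w|^2\big),$$
and we denote by $\cE_0$ the same integral over $\omega_0$. Since $\varrho\geq\sigma^{2/3}\psi^{-1/3}\geq s^{2/3}$, we have
\begin{equation}\label{rem}
\cR:=\int\sigma|w|\big(|\nabla w|+\varrho|w|\big)\leq2s^{-2/3}\cE.
\end{equation}
Finally, we abbreviate
$$a:=|Zw|,\qquad b:=\nu\sigma|w|,\qquad c:=\nu|w|/\psi.$$

\begin{lem}\label{A1}
There is $C_0>0$, independent of $\lambda$, such that, with $m:=\nu+C_0\psi$,
\begin{multline*}
\re(M^+w,M^-w)\geq\int\sigma\Big[(3+2\lambda\psi)a^2+(2+2\lambda\psi)b^2+\frac{c^2}{16}-C_0\psi\sigma^2|w|^2\Big]\\
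-\int m\sigma|\nabla w|_G^2-C_\lambda\cR.
\end{multline*}
\end{lem}

\begin{proof}
We have $\re(M^+w,M^-w)=I_1+I_2+I_3$, where
$$I_1=-2\re\int\psi\sigma\,Z\bar w\,\cD w,\quad I_2=-\re\int\psi\beta\,\bar w\,\cD w,\quad I_3=-\int\psi\nu\sigma^2\dv(\sigma|w|^2G\nabla\psi).$$
Note that $\nabla(\psi\sigma)=(1+\gamma)\sigma\nabla\psi$ and $2\re(G\nabla w\cdot\nabla Z\bar w)=Z|\nabla w|_G^2+O(|\nabla w|_G^2)$. Integrating by parts twice, we get
$$I_1=2\int(1+\gamma)\sigma a^2-\int\big((1+\gamma)\nu+O(\psi)\big)\sigma|\nabla w|_G^2.$$
Next, $I_2=\int\psi\beta|\nabla w|_G^2-\frac12\int\cD(\psi\beta)|w|^2$. We use \eqref{Dsigma} with $\phi=\gamma\nu+\psi\cD\psi=\nu/2+O_\lambda(\psi)$ and obtain
$$I_2=\int\big(\gamma\nu+O(\psi)\big)\sigma|\nabla w|_G^2+\frac1{16}\int\sigma c^2+O_\lambda(\cR).$$
Lastly,
$$I_3=\int\sigma Z(\psi\nu\sigma^2)|w|^2=\int(1+2\gamma)\sigma b^2+\int O(\psi)\sigma^3|w|^2.$$
Adding these identities and recalling that $\gamma=\frac12+\lambda\psi$, we obtain the result.
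\end{proof}

The full gradient appears in Lemma \ref{A1} with the wrong sign and without a small factor. The next lemma bounds it with explicit constants, using the restriction on $\mu$.

\begin{lem}\label{A2}
We have
$$\int m\sigma|\nabla w|_G^2\leq\int_{\Omega\setminus\omega_0}\frac m\nu\,\sigma\Big(\frac{29}{10}a^2+\frac{31}{16}b^2\Big)+C_\lambda\big(\cE_0+\cR+\|f\|\cE^{1/2}\big).$$
\end{lem}

\begin{proof}
Let $d=\int m\sigma|w|^2/\psi\geq0$. The real and imaginary parts of $(f,m\sigma w)$ give
\begin{align*}
\int m\sigma|\nabla w|_G^2&=\int\Big[\tfrac12\cD(m\sigma)+m\nu\sigma^3+\sigma Z(m\sigma)\Big]|w|^2-d\re\mu-\re(f,m\sigma w),\\
d\im\mu&=-\im\int\bar w\,G\nabla(m\sigma)\cdot\nabla w-2\im\int m\sigma^2\bar w\,Zw-\im(f,m\sigma w).
\end{align*}
Since $\sigma/\psi\leq\varrho^2$, we have $|(f,m\sigma w)|\leq C\|f\|\cE^{1/2}$. The second identity and \eqref{Dsigma} then yield
$$-d\re\mu\leq d|\im\mu|\leq\int m\sigma\Big(\frac1{2\psi}+2\sigma\Big)|w|\,a+C_\lambda\big(\cR+\|f\|\cE^{1/2}\big).$$
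Moreover, $\sigma Z(m\sigma)=\frac12\dv(m\sigma^2G\nabla\psi)+O(\sigma^2)$, so that
$$\int\sigma Z(m\sigma)|w|^2\leq\int m\sigma^2|w|\,a+C\cR.$$
We insert these bounds and \eqref{Dsigma} in the first identity. The integrals over $\omega_0$ are at most $C_\lambda\cE_0$, and we find
$$\int m\sigma|\nabla w|_G^2\leq\int_{\Omega\setminus\omega_0}\frac m\nu\,\sigma\Big(b^2+3ab+\frac{ac}2-\frac{c^2}8\Big)+C_\lambda\big(\cE_0+\cR+\|f\|\cE^{1/2}\big).$$
To conclude, use $\frac12ac-\frac18c^2\leq\frac12a^2$ and $3ab\leq\frac{12}5a^2+\frac{15}{16}b^2$.
\end{proof}

\begin{lem}\label{A3}
There exist $\lambda,s_0,C>0$ such that $\cE\leq C(\|f\|^2+\cE_0)$ for all $s\geq s_0$.
\end{lem}

\begin{proof}
Outside $\omega_0$ we have $m/\nu\leq1+C\psi$ and $\sigma^2|w|^2\leq Cb^2$. Also $3-\frac{29}{10}\geq\frac1{16}$ and $2-\frac{31}{16}=\frac1{16}$. So \eqref{square} and Lemmas \ref{A1} and \ref{A2} give
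$$\int_{\Omega\setminus\omega_0}\sigma\Big[\frac{a^2+b^2+c^2}{16}+(2\lambda-C)\psi(a^2+b^2)\Big]\leq C_\lambda\big(\|f\|^2+\cE_0+\cR+\|f\|\cE^{1/2}\big),$$
with $C$ independent of $\lambda$. We now fix $\lambda\geq C/2$, and from here on all constants may depend on it. Outside $\omega_0$ we have $\varrho^2|w|^2\leq C(b^2+c^2)$. Since $m$ is bounded below by a positive constant on $\Ob$, a second use of Lemma \ref{A2} bounds $\int\sigma|\nabla w|^2$ as well. Thus
$$\cE\leq C\big(\|f\|^2+\cE_0+\cR+\|f\|\cE^{1/2}\big),$$
and the lemma follows from \eqref{rem} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elliptic}]
We have $\|f\|=|(\psi\cD-\mu)v|_s$ and $\cE_0\leq e^{Cs}\|v\|^2_{H^1(\omega_0)}$. By Lemma \ref{A3}, it is enough to show that $[v]_s^2\leq C(\cE+\|f\|^2)$.

Observe that $\sigma\varrho^2\geq\sigma^{4/3}\psi^{-5/3}\geq s^{4/3}/\psi$, that $s\psi\leq C\sigma$, and that $e^{s\varphi}|\nabla v|\leq C(|\nabla w|+\sigma|w|)$. Hence
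$$s^{4/3}|v|_s^2+s|\psi\nabla v|_s^2\leq C\cE.$$

For the second derivatives, let $\Theta:=\psi\sigma(|\nabla w|+\varrho|w|)$. Since $\psi\sigma\leq Cs$, we have $\|\Theta\|^2\leq Cs\cE$. The function $g:=\psi\cD w-\mu w$ satisfies $|g|\leq|f|+C\Theta$. The imaginary part of $(g,w)$ gives $|\im\mu|\,\|w\|\leq\|g\|$, so $|\mu|\,\|w\|\leq\sqrt2\|g\|$ and $\|\psi\cD w\|\leq3\|g\|$. By Lemma \ref{hess},
$$\|\psi\nabla^2w\|^2\leq C\|\psi\cD w\|^2\leq C(\|f\|^2+s\cE).$$
Finally, $e^{s\varphi}\psi|\nabla^2v|\leq\psi|\nabla^2w|+C\Theta$. Therefore $s^{-1}|\psi\nabla^2v|_s^2\leq C(\cE+\|f\|^2)$, which completes the proof.
\end{proof}

\end{document}
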